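\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\def\eps{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}

\title[Liouville theorems for systems]
{Liouville theorems for elliptic systems with gradient sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive solutions of $-\Delta u=u^{q_1}v^{r_1}|\nabla u|^{p_1}$,
$-\Delta v=v^{q_2}u^{r_2}|\nabla v|^{p_2}$ in $\R^n$, with no assumption on their size.
When $\max(p_1,p_2)\ge1$, we determine exactly the exponents for which a nonconstant solution exists.
The answer does not involve $r_1$ or $r_2$.
It comes from a reduction principle, valid for any number of equations:
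the Liouville property, and a Harnack inequality with a universal constant, depend only on the equations whose gradient exponent is less than $1$.
For those equations we prove the Liouville property whenever the Perron eigenvalue of the matrix of degrees is less than the Sobolev exponent.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns positive classical solutions of the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u=u^{q_1}v^{r_1}|\nabla u|^{p_1}&\text{in }\R^n,\\
-\Delta v=v^{q_2}u^{r_2}|\nabla v|^{p_2}&\text{in }\R^n,
\end{cases}
\end{equation}
where $p_i\ge0$, $q_i,r_i\in\R$ and $|\nabla u|^0=1$.
We assume $n\ge3$, since positive superharmonic functions are constant in lower dimensions, and we write $q_S=(n+2)/(n-2)$.

The Liouville problem for the single equation
\begin{equation}\label{scalar}
-\Delta u=u^q|\nabla u|^p\quad\text{in }\R^n
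\end{equation}
has recently been settled. The case $p=0$ goes back to Gidas and Spruck \cite{GS}, and the case $q=0$, $p>1$ to Lions \cite{Lions}.
For $p\ge2$ and $q>0$, Filippucci, Pucci and Souplet \cite{FPS} showed that bounded positive solutions are constant, and Bidaut-V\'eron \cite{BV} removed the boundedness assumption.
The range $0<p<2$ was studied in \cite{BGV,MW,Lu} and completed by Wu, Yan and Zhu \cite{WYZ}.
There is no nonconstant positive solution if $p\ge1$. If $0\le p<1$, then
\begin{equation}\label{known}
\begin{gathered}
\text{\eqref{scalar} has a nonconstant positive solution if and only if}\\
q+p\ge Q(p):=q_S+\frac{p^2}{(n-2)(1-p)}.
\end{gathered}
\end{equation}
Existence in \eqref{known} is \cite[Theorem D]{BGV}. Nonexistence for $0<p<1$ and all real $q$ is \cite[Theorem 1.1]{WYZ}.

Much less is known about \eqref{sys}.
For $q_i,r_i\ge0$, it was shown in \cite{FPS} that bounded solutions are constant if $p_1=p_2=2$, and that bounded solutions with bounded gradients are constant if $p_1,p_2\ge2$.
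As noted there, the Bernstein estimates used for \eqref{scalar} do not seem to extend to systems.
The results of \cite{F11,F13} apply to inequalities, and are therefore confined to ranges of Serrin type.
Our first theorem requires no bound on the solution or on its gradient.

\begin{thm}\label{thm1}
Let $p_1\ge p_2\ge0$ and $q_1,q_2,r_1,r_2\in\R$.
\smallskip

(i) Assume $p_1\ge1$. Then \eqref{sys} has a nonconstant positive solution if and only if
$$p_2<1\quad\text{and}\quad q_2+p_2\ge Q(p_2).$$

(ii) Assume $p_1<1$. Then \eqref{sys} has no nonconstant positive solution if
$$q_1+p_1<q_S,\qquad q_2+p_2<q_S,\qquad |r_1r_2|<(q_S-q_1-p_1)(q_S-q_2-p_2).$$
\end{thm}

\begin{rem}{\rm
(a) Part (i) solves the Liouville problem for \eqref{sys} outside the square $\{p_1,p_2<1\}$.
The exponents $q_1,r_1,r_2$ play no role, whatever their size or sign.
The preprint \cite{WYZ} is used only for nonexistence in (i) when $0<p_2<1$.
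\smallskip

(b) Inside the square we do not obtain the exact threshold.
To measure what is missing, let $p_1=p_2=p$, $r_i\ge0$ and $q_1+r_1=q_2+r_2=q$.
Then (ii) applies when $q+p<q_S$, while solutions with $u=v$ exist when $q+p\ge Q(p)$.
Thus (ii) is sharp for $p=0$, and leaves a gap of order $p^2$ for small $p>0$.
\smallskip

(c) The general result \cite[Theorem 1.2(i)]{FPS} uses only that, for every $M$, one has $0\le-u\Delta u\le K(M)|\nabla u|^2$ on $\{u\le M\}$.
Under this hypothesis alone, boundedness cannot be dropped when $n\ge4$.
Indeed, write $x=(x',t)$ and put
$$\rho(t)=\tfrac12\bigl(\sqrt{1+t^2}-t\bigr),\qquad w=|x'|^2+\rho^2,\qquad u=w^{-(n-3)/2}.$$
Then
$$-\frac{u\Delta u}{|\nabla u|^2}
=\frac{2(n-1)\rho^2(1-\rho'^2)+w(\rho^2)''}{2(n-3)(|x'|^2+\rho^2\rho'^2)},$$
and the numerator lies between $0$ and $Cw$.
On $\{u\le M\}$ the denominator is at least $c(M)w$, because either $|x'|^2\ge w/2$, or $\rho$ and hence $|\rho'|$ are bounded below.
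So our proofs must use the lower bound on $-\Delta u$ as well as the upper bound.
}\end{rem}

Theorem \ref{thm1} follows from two results on systems of any size,
\begin{equation}\label{gen}
-\Delta u_i=k_i(x)\,|\nabla u_i|^{p_i}\prod_{j=1}^m u_j^{q_{ij}},\qquad 1\le i\le m,
\end{equation}
where $p_i\ge0$, $q_{ij}\in\R$ and $k_i>0$. Set
$$S=\{i:\ p_i<1\}.$$
We say that the exponents have \emph{property} (L) if there is no nonempty set $J\subset S$ such that, for some constants $\kappa_i>0$, the subsystem
\begin{equation}\label{sub}
-\Delta u_i=\kappa_i|\nabla u_i|^{p_i}\prod_{j\in J}u_j^{q_{ij}}\quad\text{in }\R^n,\qquad i\in J,
\end{equation}
has a positive solution whose components are all nonconstant and satisfy
\begin{equation}\label{tame}
\osc_{B_{1/2}(x)}\log u_i\le1\quad\text{for all }x\in\R^n.
\end{equation}
This property involves only the exponents with indices in $S$, and it holds trivially if $S=\emptyset$.

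\begin{thm}\label{thm2}
Assume {\rm(L)}. Let $k_i$ be constant for $i\in S$, and let $\sup k_i\le\Lambda\inf k_i$ for $i\notin S$.
\smallskip

(i) Every positive solution of \eqref{gen} in a ball $B_{2R}$ satisfies
$$\sup_{B_R}u_i\le C\inf_{B_R}u_i,\qquad 1\le i\le m,$$
where $C$ depends only on $n$, $\Lambda$ and the exponents.
\smallskip

(ii) Every positive solution of \eqref{gen} in $\R^n$ is constant.
\end{thm}

For $S\neq\emptyset$, define the matrix of degrees $\mathcal B=(b_{ij})_{i,j\in S}$ by
$$b_{ii}=q_{ii}+p_i,\qquad b_{ij}=|q_{ij}|\quad(i\ne j),$$
and let $\lambda(\mathcal B)$ be its Perron eigenvalue, that is, its largest real eigenvalue.

\begin{thm}\label{thm3}
If $\lambda(\mathcal B)<q_S$, then {\rm(L)} holds, and so do the conclusions of Theorem \ref{thm2}.
\end{thm}

\begin{rem}{\rm
(a) If all $p_i>0$, then (L) is also necessary for Theorem \ref{thm2}(ii) to hold for all constant coefficients.
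Indeed, a solution of \eqref{sub} is extended by setting $u_j\equiv1$ for $j\notin J$.
\smallskip

(b) Any Liouville theorem for the subsystem can be inserted in Theorem \ref{thm2}.
For instance, suppose that the equations indexed by $S$ reduce to a superlinear Lane--Emden system below the Sobolev hyperbola.
Then (L) follows from the recent proof of the Lane--Emden conjecture \cite{OAI,Mit}, however the other equations are coupled to them.
\smallskip

(c) For a single equation, the Liouville property when $q+p\le q_S$ is due to Lu \cite{Lu}, who also obtained Harnack inequalities.
For cooperative systems without gradient terms, results of Sobolev type were obtained by moving spheres or planes in \cite{RZ,BM}.
}\end{rem}

The proofs never differentiate the equations.
For Theorem \ref{thm2}, we first show that a component with $p_i\ge1$ cannot drop by a fixed proportion unless it takes a larger value nearby.
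This is proved on balls where that component is nearly constant, so that the other components are controlled by induction on the number of equations.
Following the larger values then makes the component unbounded on a compact set.

For Theorem \ref{thm3}, we study the concave modulus of continuity $h_i$ of $\log u_i$.
At two points which realize it, the gradients of $\log u_i$ coincide, so the gradient factor cancels.
This gives a differential inequality for $h_i$, which integrates to a linear inequality between the norms $\|h_j'\|_{L^{N+1}}$, with $N$ arbitrarily close to $n$.

Several tools are borrowed.
We use the doubling of variables of Ishii and Lions \cite{IL}, sliding paraboloids as in \cite{Sav}, and the selection of points from \cite{KS,PQS}.
Differential inequalities for moduli of continuity are used in \cite{AC}.
Our two-point comparison is an infinitesimal form of inversion in a sphere with moving center.
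Liu and Shi \cite{LS} used such inversions to handle the gradient term in the scalar equation $-\Delta u=u^p+M|\nabla u|^q$.

\section{Proofs}

For a positive function $w$ we write $[w]_B=\sup_Bw/\inf_Bw$.
If $u\ge0$ is superharmonic in $\overline B_D(x)$ and $u\ge a$ in $\overline B_r(x)$, comparison on an annulus gives
\begin{equation}\label{low1}
u(y)\ge a\,\frac{|y-x|^{2-n}-D^{2-n}}{r^{2-n}-D^{2-n}},\qquad r\le|y-x|\le D.
\end{equation}
In particular,
\begin{equation}\label{low2}
u(y)\ge\frac a2\Bigl(\frac r{|y-x|}\Bigr)^{n-2},\qquad r\le|y-x|\le D/2.
\end{equation}
We write $u\in\mathcal C(p,\Lambda)$ in a ball if $u$ is of class $C^2$ there and, for some $\kappa>0$,
\begin{equation}\label{class}
\kappa|\nabla u|^p\le-\Delta u\le\Lambda\kappa|\nabla u|^p.
\end{equation}
This class is invariant under dilations and under $u\mapsto au+b$ with $a>0$.
We need three lemmas. It is essential that their constants do not depend on $\kappa$.

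\begin{lem}\label{lem1}
Let $p\ge0$ and $\Lambda\ge1$.

(i) There are $\beta\in(0,1)$ and $M>0$, depending only on $n,p,\Lambda$, such that every bounded $u\in\mathcal C(p,\Lambda)$ in $B_{2R}$ satisfies
$$|u(x)-u(y)|\le M\Bigl(\frac{|x-y|}R\Bigr)^\beta\osc_{B_{2R}}u,\qquad x,y\in B_R.$$

(ii) If a uniformly bounded sequence satisfies \eqref{class} in a ball with $\kappa\to\infty$, then each of its locally uniform limits is constant.
\end{lem}

\begin{lem}\label{lem2}
Let $p\ge1$, $\Lambda\ge1$ and $\delta,\tau>0$. There is $\eta>0$ such that, if $u\in\mathcal C(p,\Lambda)$ in $B_{1+\tau}$, $0\le u\le1+\eta$ and $u(0)=1$, then $u>1-\delta$ in $\overline B_1$.
\end{lem}

\begin{lem}\label{lem3}
Assume {\rm(L)} and $S\ne\emptyset$. There are $\delta_S,C>0$ such that every positive solution in $B_{2R}$ of
$$-\Delta u_i=k_i(x)|\nabla u_i|^{p_i}\prod_{j\in S}u_j^{q_{ij}},\qquad i\in S,$$
with $[k_i]_{B_{2R}}\le1+\delta_S$ for all $i\in S$, satisfies $[u_i]_{B_R}\le C$.
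\end{lem}

\begin{proof}[Proof of Lemma \ref{lem1}]
(i) We may assume that $R=1$ and $0\le u\le1$. Let $\beta$ be small, $M=12/\beta$ and $x_0\in B_1$. It suffices to show that
$$\Psi(x,y)=u(x)-u(y)-M|x-y|^\beta-16|x-x_0|^2$$
is nonpositive on $\overline B_{3/2}\times\overline B_{3/2}$.
Suppose that it has a positive maximum at $(x,y)$.
Then $|x-x_0|<1/4$ and $0<d:=|x-y|<1/12$. Put
$$e=\frac{x-y}d,\qquad v(\zeta)=\frac{u(y+d\zeta)-u(y)}{Md^\beta}\quad(|\zeta|\le2),\qquad b=v(e)>1.$$
Varying $y$ in $\Psi$ gives
\begin{equation}\label{vlow}
v(\zeta)\ge1-|\zeta-e|^\beta\ge-2\beta\quad\text{in }\overline B_2,
\end{equation}
and the first inequality is an equality at $\zeta=0$. Varying $x$ gives
$$v(\zeta)\le b+|\zeta|^\beta-1+8/M\le b+2\beta\quad\text{in }\overline B_{1/2}(e).$$

By \eqref{vlow}, $|\nabla v(0)|=\beta$ and $-\Delta v(0)\le n\beta$.
Hence the constant $\tilde\kappa$ with which $v$ satisfies \eqref{class} obeys $\tilde\kappa\beta^p\le n\beta$.
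Consequently $w=(b+2\beta-v)/\beta$ satisfies
$$w\ge0,\qquad\Delta w\le n\Lambda|\nabla w|^p\quad\text{in }\overline B_{1/2}(e),\qquad w(e)=2.$$
Let $E$ be the compact set of points at which $w(\zeta)+64|\zeta-z|^2$ attains its minimum over $\overline B_{1/2}(e)$ for some $z\in\overline B_{1/8}(e)$.
This minimum is at most $3$, whereas the boundary values are at least $9$.
So $E$ consists of interior points, at which
$$w\le3,\qquad|\nabla w|\le28,\qquad D^2w\ge-128I,\qquad z=\zeta+\nabla w(\zeta)/128.$$
By the arithmetic-geometric mean inequality, the Jacobian of $\zeta\mapsto\zeta+\nabla w/128$ is at most $(1+28^p\Lambda/128)^n$ on $E$.
The area formula yields $|E|\ge c_0(n,p,\Lambda)>0$.

The function $v+2\beta$ is nonnegative and superharmonic in $B_2$. It equals $2\beta$ at the origin and exceeds $1$ on $E$. Therefore
$$c_0\le\int_{B_2}(v+2\beta)\le2\beta|B_2|,$$
which is false for small $\beta$.
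\smallskip

(ii) Let $A$ be an upper bound for the sequence $u_k$. Testing \eqref{class} and the inequality $\Delta(A-u_k)^2\ge2|\nabla u_k|^2$ against a cut-off function, we get on compact sets
$$\kappa_k\int|\nabla u_k|^p\le C,\qquad\int|\nabla u_k|^2\le C.$$
For $p=0$ this is impossible. For $p>0$ it gives $\nabla u_k\to0$ locally in measure, hence in $L^1_{loc}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2}]
Suppose that there are counterexamples $u_k$ with $\eta_k\to0$.
By Lemma \ref{lem1}(i), a subsequence converges locally uniformly to a nonconstant function $U\le1$ with $U(0)=1$.
By Lemma \ref{lem1}(ii), $\Lambda\kappa_k\le K$ for some $K$.

Choose $z$ with $U(z)<1$, so close to a boundary point of $\{U=1\}$ that $\overline B_{2r}(z)\subset B_{1+\tau}$, where $r=\dist(z,\{U=1\})$.
On the annulus $A=\{r/2\le|x-z|\le2r\}$, let
$$\phi=\eps\bigl(e^{-\alpha|x-z|^2}-e^{-\alpha r^2}\bigr).$$
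Take $\alpha$ large and then $\eps$ small, so that $\Delta\phi>K|\nabla\phi|$ and $|\nabla\phi|\le1$ in $A$, and $U+\phi<1$ on $\partial A$.
Since $U+\phi=1$ at some point of $\partial B_r(z)$, the function $u_k+\phi$ has an interior maximum in $A$ for large $k$.
At this point, because $p\ge1$,
$$\Delta\phi\le-\Delta u_k\le K|\nabla\phi|^p\le K|\nabla\phi|,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem3}]
We may take $R=1$. Suppose that there is a sequence of solutions with $\max_i[k_i]_{B_2}\to1$ and $\max_i[u_i]_{B_1}\to\infty$. We omit the index of the sequence. Set
$$\omega(x,r)=\max_i\osc_{B_r(x)}\log u_i.$$
Among the pairs $(x,r)$ with $|x|+r\le3/2$ and $\omega(x,r)\ge1$, choose one which maximizes $\sigma=(3/2-|x|)/r$.
Such pairs exist and $\sigma\to\infty$, since otherwise a chain of balls would bound $[u_i]_{B_1}$.
By maximality, $\omega(x,r)=1$, and $\omega(x',r/2)<1$ whenever $|x'-x|\le\sigma r/4$.

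The functions $v_i(y)=u_i(x+ry)/u_i(x)$ solve a system of the same form, with coefficients $\kappa_i(1+o(1))$ for some constants $\kappa_i$.
The functions $\log v_i$ are locally uniformly bounded, so Lemma \ref{lem1}(i) applies on every fixed ball.
Along a subsequence, $v_i$ converges locally uniformly in $\R^n$ to a positive, locally H\"older continuous function $V_i$, and $\kappa_i\to\kappa_i^\infty\in[0,\infty]$.
The $V_i$ satisfy \eqref{tame}, and the set $J$ of indices for which $V_i$ is nonconstant is nonempty. For $j\notin J$ we have $V_j\equiv1$.

Let $i\in J$. Then $\kappa_i^\infty<\infty$ by Lemma \ref{lem1}(ii).
Since $p_i<1$, we have $|\Delta v_i|\le C(1+|\nabla v_i|)$ locally.
Interior $W^{2,s}$ estimates \cite[Theorem 9.11]{GT} give convergence in $C^1_{loc}$, and by Schauder theory $V_i$ is a classical solution of the limit equation.
Finally $\kappa_i^\infty>0$, because positive harmonic functions are constant.
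Thus $(V_i)_{i\in J}$ contradicts (L).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $S\subset I\subset\{1,\dots,m\}$, consider the system
\begin{equation}\label{sysI}
-\Delta u_i=k_i(x)|\nabla u_i|^{p_i}\prod_{j\in I}u_j^{q_{ij}}\quad\text{in }\Omega=B_{2R},\qquad i\in I.
\end{equation}
We prove the following statement by induction on the cardinality of $I$.
\smallskip

\noindent$(H_I)$ \emph{There is $\delta_I>0$ such that, for each $\Lambda\ge1$, positive solutions of \eqref{sysI} satisfy $[u_i]_{B_R}\le C(\Lambda)$ for all $i\in I$, provided that
$[k_i]_\Omega\le1+\delta_I$ for $i\in S$ and $[k_i]_\Omega\le\Lambda$ for $i\in I\setminus S$.}
\smallskip

The statement $(H_S)$ is Lemma \ref{lem3}, or is empty.
Let $l\in I\setminus S$, put $I'=I\setminus\{l\}$, and assume $(H_{I'})$. Write $u=u_l$.
Choose $\delta\in(0,1/4)$ and $\delta_I>0$ so small that
$$(1+\delta_I)\Bigl(\frac{1+\delta}{1-2\delta}\Bigr)^{|q_{il}|}\le1+\delta_{I'}\quad\text{for all }i\in S.$$
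Absorbing the powers of $u$ into the coefficients and applying $(H_{I'})$, we see that for every ball $B_{2\rho}(z)\subset\Omega$,
\begin{equation}\label{absorb}
[u]_{B_{2\rho}(z)}\le\frac{1+\delta}{1-2\delta}\quad\Longrightarrow\quad[u_j]_{B_\rho(z)}\le C_1\ \text{ for all }j\in I'.
\end{equation}
Here and below, constants depend only on $n$, $\Lambda$ and the exponents.
\smallskip

\emph{Step 1. There is $\eta>0$ with the following property. If $\overline B_{2r}(x)\subset\Omega$ and $\min_{\overline B_r(x)}u=(1-\delta)u(x)$, then $\sup_{B_{2r}(x)}u>(1+\eta)u(x)$.}

We normalize so that $x=0$, $r=1$ and $u(0)=1$. This only multiplies the coefficients by constants.
Suppose that $u\le1+\eta$ in $B_2$, with $\eta\le\delta$.
By \eqref{low1}, there is $\tau=\tau(n,\delta)\in(0,1/2)$ such that $u\ge1-2\delta$ in $B_{1+2\tau}$.
By \eqref{absorb} and a chain of balls, $[u_j]_{B_{1+\tau}}\le C_2$ for $j\in I'$.
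Hence $u\in\mathcal C(p_l,\Lambda')$ in $B_{1+\tau}$, with $\Lambda'$ independent of $\eta$.
Since $p_l\ge1$, this contradicts Lemma \ref{lem2} if $\eta$ is small.
\smallskip

\emph{Step 2. There is $c\in(0,1)$ such that}
\begin{equation}\label{nodrop}
u(y)>(1-\delta)u(x_0)\quad\text{whenever }x_0\in\Omega,\ |y-x_0|<c\dist(x_0,\partial\Omega).
\end{equation}
Set
$$\theta_k=\bigl(2(1+\eta)^{-k}\bigr)^{1/(n-2)},\qquad C_0=\prod_{k\ge0}(1+2\theta_k)<\infty,\qquad c=\frac1{4C_0}.$$
Suppose that \eqref{nodrop} fails for some $x_0$ and $y$.
We construct points $x_k$ such that, with $D_k=|x_k-y|$,
\begin{equation}\label{chain}
u(x_k)\ge(1+\eta)^ku(x_0),\qquad D_k\le D_0\prod_{s<k}(1+2\theta_s).
\end{equation}
Assume that $x_k$ has been found.
The ball $\overline B_{2D_k}(x_k)$ lies in $\overline B_{4C_0D_0}(x_0)$, which is a compact subset of $\Omega$.
Let $r_k$ be the distance from $x_k$ to the set $\{u\le(1-\delta)u(x_k)\}$.
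This set contains $y$, so $0<r_k\le D_k$. By \eqref{low2},
$$(1-\delta)u(x_0)\ge u(y)\ge\tfrac12(1-\delta)u(x_k)(r_k/D_k)^{n-2},$$
and hence $r_k\le\theta_kD_k$.
Step 1 provides $x_{k+1}\in B_{2r_k}(x_k)$ with $u(x_{k+1})\ge(1+\eta)u(x_k)$, so \eqref{chain} holds for $k+1$.
But \eqref{chain} makes $u$ unbounded on a compact subset of $\Omega$. This proves \eqref{nodrop}.
\smallskip

\emph{Step 3. Conclusion.}
By \eqref{nodrop}, $[u]_{B_{cR/5}(z)}\le(1-\delta)^{-1}$ for every $z\in B_R$.
Then \eqref{absorb} bounds $[u_j]_{B_{cR/10}(z)}$ for $j\in I'$, and a chain of balls gives $(H_I)$.
The case $I=\{1,\dots,m\}$ is assertion (i).

For a solution in $\R^n$, assertion (i) with $R\to\infty$ shows that all components lie between two positive constants.
Hence each $u_i$ is bounded and belongs to some class $\mathcal C(p_i,\Lambda')$ in the whole of $\R^n$.
Letting $R\to\infty$ in Lemma \ref{lem1}(i), we obtain (ii).
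\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $(u_i)_{i\in J}$ be a positive solution of \eqref{sub} which satisfies \eqref{tame} and has no constant component.
We show that $\lambda(\mathcal B)\ge q_S$. The functions $L_i=-\log u_i$ satisfy
\begin{equation}\label{eqL}
\Delta L_i=|\nabla L_i|^2+V_i,\qquad V_i:=\kappa_i|\nabla L_i|^{p_i}u_i^{p_i-1}\prod_{j\in J}u_j^{q_{ij}}.
\end{equation}

\emph{Step 1. The moduli of continuity.}
By \eqref{tame}, Lemma \ref{lem1}(i) and \eqref{low2}, there are $\beta\in(0,1)$ and $C$ such that
\begin{equation}\label{mod}
|L_i(y)-L_i(x)|\le\min\bigl\{C|y-x|^\beta,\ (n-2)\log(1+|y-x|)+C\bigr\}
\end{equation}
for all $x,y\in\R^n$. For $\xi>0$ and $r\ge0$, define
$$\psi_i(\xi)=\sup_{x,y}\bigl(L_i(y)-L_i(x)-\xi|y-x|\bigr),\qquad
h_i(r)=\inf_{\xi>0}\bigl(\psi_i(\xi)+\xi r\bigr).$$
The function $\psi_i\ge0$ is convex and nonincreasing, and $h_i$ is concave and nondecreasing.
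We have $|L_i(y)-L_i(x)|\le h_i(|y-x|)$. Moreover, by \eqref{mod},
\begin{equation}\label{psib}
h_i(r)\le Cr^\beta,\qquad\psi_i(\infty)=0,\qquad\psi_i(\xi)\le(n-2)\log(1/\xi)+C\quad(\xi\le1).
\end{equation}
Let $D_i(\xi)=-\psi_i'(\xi+)$ and $\xi_i^*=\sup\{\xi:\psi_i(\xi)>0\}$. Since $L_i$ is nonconstant, $\xi_i^*\in(0,\infty]$.
The function $D_i$ is nonincreasing. It is positive for $\xi<\xi_i^*$ and vanishes for $\xi\ge\xi_i^*$.
By Legendre duality, $h_i(D_i(\xi))=\psi_i(\xi)+\xi D_i(\xi)$, and
\begin{equation}\label{dual}
r<D_i(\xi)\iff\xi<h_i'(r)\qquad\text{for a.e. }(r,\xi).
\end{equation}
We now fix $i$ and drop it from $L_i,V_i,\psi_i,h_i,D_i,\xi_i^*$. For $0<\xi<\xi^*$, set
$$a(\xi)=\frac14\Bigl(\sum_{j\in J}b_{ij}h_j(D(\xi))-h(D(\xi))\Bigr),$$
$$T=\tanh a,\qquad X=\xi D,\qquad W=-\frac{\xi D'}D.$$

\emph{Step 2. At every $\xi\in(0,\xi^*)$ where $D$ is differentiable,}
\begin{equation}\label{ode}
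(n-1)T>X\qquad\text{and}\qquad W\ge\frac1{T\bigl((n-1)T-X\bigr)}.
\end{equation}
Let $d=D(\xi)$ and $w>-D'(\xi)$. For small $|\eps|$ we have $\psi(\xi+\eps)\le\psi(\xi)-d\eps+w\eps^2/2$.
Taking $\eps=(d-r)/w$, we obtain
$$h(r)\le\tilde h(r):=\psi(\xi)+\xi r-\frac{(r-d)^2}{2w}\qquad\text{for $r$ near }d.$$
Let $(x_k,y_k)$ be a maximizing sequence in the definition of $\psi(\xi)$. For each small $\eps$ of either sign,
$$\psi(\xi+\eps)\ge\psi(\xi)-\eps|y_k-x_k|-o(1).$$
Since $\psi'(\xi)=-d$, this forces $|y_k-x_k|\to d$.
Thus the function $\Theta(x,y)=L(y)-L(x)-\tilde h(|y-x|)$ is nonpositive when $|y-x|$ is near $d$, and $\Theta(x_k,y_k)\to0$.
Choose positive $\eps_k\to0$ with $\Theta(x_k,y_k)/\eps_k\to0$. For large $k$,
$$\Theta(x,y)-\eps_k\bigl(|x-x_k|^2+|y-y_k|^2\bigr)$$
has a local maximum at a point $(x,y)$ within $o(1)$ of $(x_k,y_k)$, and $\Theta(x,y)\to0$.
With $e=(y-x)/|y-x|$, we have at this point
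\begin{gather*}
|y-x|\to d,\qquad L(y)-L(x)\to h(d),\\
\nabla L(x)=\xi e+o(1),\qquad\nabla L(y)=\xi e+o(1).
\end{gather*}
In particular $|\nabla L(x)|/|\nabla L(y)|\to1$.
For $j\ne i$ we use $|L_j(y)-L_j(x)|\le h_j(d)+o(1)$. The definition of $V$ then gives
$$V(x)\le\bigl(e^{4a}+o(1)\bigr)V(y).$$
Fix $\theta>e^{2a}$. Then $\theta^2V(y)\ge V(x)$ for large $k$, so that, by \eqref{eqL},
$$\theta^2\Delta L(y)-\Delta L(x)\ge(\theta^2-1)\xi^2+o(1).$$
Now complete $e$ to an orthonormal basis $e_1,\dots,e_{n-1},e$.
Adding the second order conditions at the maximum in the directions $(e_s,\theta e_s)$, $1\le s<n$, and $(-e,\theta e)$, we get
$$\theta^2\Delta L(y)-\Delta L(x)\le(n-1)(\theta-1)^2\frac\xi d-\frac{(\theta+1)^2}w+o(1).$$
Consequently
$$\frac1w\le(n-1)\Bigl(\frac{\theta-1}{\theta+1}\Bigr)^2\frac\xi d-\frac{\theta-1}{\theta+1}\,\xi^2.$$
This is false for $\theta=1$, so $a\ge0$.
Letting $\theta\downarrow e^{2a}$ gives $1/w\le(\xi/d)\,T\bigl((n-1)T-X\bigr)$.
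Letting $w\downarrow-D'(\xi)$, we obtain \eqref{ode}.
\smallskip

\emph{Step 3. We have $\xi^*<\infty$ and $X\le n-2$.}

By \eqref{psib}, $T\le a\le CD^\beta$. So \eqref{ode} yields $-(D^{2\beta})'\ge c/\xi$ a.e. in $(0,\xi^*)$.
Since $D^{2\beta}$ is nonnegative and nonincreasing, it follows that $\xi^*<\infty$.

Next, let $G(\xi)=\xi^s\phi(X(\xi))$, where $s\ge0$ and $\phi$ is $C^1$ and nondecreasing on a closed interval containing the range of $X$.
Because $D$ is nonincreasing, the difference quotients of $G$ are bounded above on compact subsets of $(0,\infty)$.
So $G$ is locally the sum of a linear function and a nonincreasing one, whence
\begin{equation}\label{ftc}
G(\xi_2)-G(\xi_1)\le\int_{\xi_1}^{\xi_2}G'(\xi)\,d\xi,\qquad0<\xi_1<\xi_2.
\end{equation}
We have $\xi X'=X(1-W)$ a.e. in $(0,\xi^*)$.
Where $X>n-2$, we have $(n-1)T-X<T$, and \eqref{ode} gives $W>1$.
By \eqref{ftc}, the function $(X-n+2)_+^2$ is nonincreasing.
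If $X(\xi_1)>n-2$ for some $\xi_1$, then $X\ge X(\xi_1)$ on $(0,\xi_1)$.
This gives $\psi(\xi)\ge X(\xi_1)\log(\xi_1/\xi)$ there, contrary to \eqref{psib}.
\smallskip

\emph{Step 4. Integration.}
Fix a real number $N>n$, and set
$$\tau=\frac X{N-2}\le\frac{n-2}{N-2}<1,\qquad G=\xi^N(\artanh\tau-\tau).$$
For fixed $\tau\in(0,1)$, the function
$$f(t)=N\artanh t+\frac{\tau^3}{1-\tau^2}\cdot\frac1{t\bigl((N-1)t-(N-2)\tau\bigr)}$$
is convex on $\bigl(\frac{N-2}{N-1}\tau,1\bigr)$, and $f'(\tau)=0$.
Since $N>n$, the inequalities \eqref{ode} remain true with $N$ in place of $n$. Hence
$$Na+\frac{\tau^3}{1-\tau^2}\,W\ge f(T)\ge f(\tau)=N\artanh\tau+\frac\tau{1-\tau^2}.$$
Therefore, a.e. in $(0,\xi^*)$,
$$\xi^{1-N}G'=N(\artanh\tau-\tau)+\frac{\tau^3}{1-\tau^2}(1-W)\le Na-(N+1)\tau.$$
Since $G(0+)=G(\xi^*)=0$, we deduce from \eqref{ftc} that
\begin{equation}\label{int}
\int_0^{\xi^*}N\xi^{N-1}a\,d\xi\ge\frac{N+1}{N-2}\int_0^{\xi^*}\xi^ND\,d\xi.
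\end{equation}

Put $\nu_j=\|h_j'\|_{L^{N+1}(0,\infty)}$. By \eqref{dual} and Fubini's theorem,
\begin{gather*}
(N+1)\int_0^{\xi_i^*}\xi^ND_i\,d\xi=\nu_i^{N+1},\\
\int_0^{\xi_i^*}N\xi^{N-1}h_j(D_i(\xi))\,d\xi=\int_0^\infty h_j'\,(h_i')^N\,dr.
\end{gather*}
The first identity and Step 3 show that $0<\nu_i<\infty$ for every $i\in J$.
The last integral equals $\nu_i^{N+1}$ if $j=i$, and it is at most $\nu_j\nu_i^N$ by H\"older's inequality.
Since $b_{ij}\ge0$ for $j\ne i$, inequality \eqref{int} yields
$$\sum_{j\in J}b_{ij}\nu_j\ge\Bigl(1+\frac4{N-2}\Bigr)\nu_i,\qquad i\in J.$$
By the Perron--Frobenius theorem, $\lambda(\mathcal B)\ge(N+2)/(N-2)$.
Letting $N\downarrow n$, we conclude that $\lambda(\mathcal B)\ge q_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(i) If $p_2\ge1$, then $S=\emptyset$ and Theorem \ref{thm2} applies.
Let $p_2<1$, so that $S=\{2\}$.
After a dilation, the only subsystem \eqref{sub} is equation \eqref{scalar} with exponents $q_2$ and $p_2$.
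Suppose that $q_2+p_2<Q(p_2)$.
Then (L) holds, by \eqref{known} if $p_2>0$ and by Theorem \ref{thm3} if $p_2=0$.
So Theorem \ref{thm2} excludes nonconstant positive solutions.
If instead $q_2+p_2\ge Q(p_2)$, then \eqref{known} provides a nonconstant positive solution $v$ of that equation.
Since $p_1>0$, the pair $(1,v)$ solves \eqref{sys}.
\smallskip

(ii) Here $S=\{1,2\}$ and
$$\mathcal B=\begin{pmatrix}q_1+p_1&|r_1|\\|r_2|&q_2+p_2\end{pmatrix}.$$
The three assumed inequalities say exactly that $\lambda(\mathcal B)<q_S$, so Theorem \ref{thm3} applies.
\end{proof}

\end{document}
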